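\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathfrak G}
\newcommand{\OO}{\mathcal O}

\title[Groupoids, K\"ahler forms and invariants]{Finite groupoids, K\"ahler forms and invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite equivalence relation on a reduced complex space has a quotient as soon as it preserves a K\"ahler form. On an affine variety its invariants are then finitely generated and separate the orbits. A local and degenerate version of this hypothesis is both necessary and sufficient. For affine actions of finite groupoids we obtain a criterion in terms of linear algebra, which settles a conjecture of Sergeev and Veselov: it holds for all isometric actions and in dimension at most two, and fails in dimension three. We also show that the invariants of the super Weyl groupoid of $\mathfrak{gl}(n,m)$ form a Cohen--Macaulay algebra whenever the orbits are finite.
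\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The invariant theory of a finite group in characteristic zero rests on averaging, which shows that the polynomial invariants are finitely generated and distinguish any two orbits. For a finite groupoid $\G$, acting on a complex affine space $V$ by affine bijections between subspaces, the average of a polynomial over the orbits need not even be continuous. Motivated by Lie superalgebras and deformed Calogero--Moser systems \cite{SV1,SV2}, Sergeev and Veselov \cite{SV} raised three questions about such an action and its algebra of invariants $\C[V]^\G$.

\smallskip
{\it Q1. When is $\C[V]^\G$ finitely generated?

Q2. When do the invariants separate the orbits?

Q3. When is every orbit finite?}
\smallskip

They studied an action $\Phi_\kappa$, $\kappa\neq0$, of the super Weyl groupoid of $\mathfrak{gl}(n,m)$. Calling the numbers $\pm p/q$ with $1\le p\le m$, $1\le q\le n$ {\it special}, they proved that the orbits are finite exactly when $\kappa$ is not negative special, that the invariants are then finitely generated, and that they separate the orbits for non-special $\kappa$. They conjectured that, for any action of any finite groupoid, finiteness of the orbits implies both finite generation and separation, and asked whether it implies the Cohen--Macaulay property.

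The conjecture is a case of an older problem: when does a finite equivalence relation $R$ on a variety or a complex space $X$ have a quotient? Cartan \cite{Cartan} proved that it does if invariant holomorphic functions locally separate the orbits, and Holmann \cite{Holmann} showed that such functions may be lacking. Koll\'ar proved that the quotient always exists in positive characteristic \cite[Thm.~6]{K1}, and Witaszek \cite{W} reduced mixed characteristic to characteristic zero. In characteristic zero the main general existence theorem known to us is \cite[Thm.~9.21]{K2}. It requires a stratification with seminormal boundaries, a condition violated already by three planes through a line in $\C^3$.

Our main result asks for an invariant metric instead, and puts no restriction on the singularities of $X$ or $R$. The definitions are given in the next section.

\begin{thm}\label{main1}
Let $R$ be a finite equivalence relation on a reduced complex space $X$. If $R$ preserves a K\"ahler form, then $X/R$ is a complex space. If in addition $X$ is an affine variety and $R$ is algebraic, then $\C[X]^R$ is finitely generated and separates the orbits.
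\end{thm}

If the form is given only near each orbit, and is only required not to vanish on any holomorphic disc, the condition becomes necessary and sufficient (Theorem \ref{criterion}). Neither closedness nor infinite differentiability of the form can be dropped. As a consequence we obtain an analogue of the Kodaira embedding theorem (Corollary \ref{kodaira}).

For affine actions there is an explicit answer. Write $U_g$ for the domain of $g\in\G$, and $\vec U_g$, $\vec g$ for the linear parts of $U_g$, $g$. An {\it invariant vector} on an orbit $O$ is a family of vectors $(v_y)_{y\in O}$, and an {\it invariant covector} is a family of linear forms $(\lambda_y)_{y\in O}$ on $\vec V$, such that, respectively,
\begin{equation}\label{vectors}
v_y\in\vec U_g,\ \ v_{gy}=\vec g\,v_y\qquad\text{and}\qquad \lambda_{gy}\circ\vec g=\lambda_y|_{\vec U_g}
\end{equation}
whenever $y\in O\cap U_g$. The number $\lambda(v)=\lambda_y(v_y)$ is independent of $y$. We call the orbit {\it split} if for every invariant vector $v\ne0$ there is an invariant covector $\lambda$ with $\lambda(v)\neq0$. For a finite group this is always so by Maschke's theorem.

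\begin{thm}\label{main2}
The invariants of an affine action of a finite groupoid separate the orbits if and only if all orbits are finite and split. If the everywhere defined elements of $\G$ generate a finite group, in particular if all orbits are finite, this condition is also equivalent to finite generation of $\C[V]^\G$.
\end{thm}

We deduce that the conjecture of \cite{SV} is true for all actions by partial isometries, including those of all super Weyl groupoids, and for $\dim V\le2$, but false for $\dim V=3$. Question Q3 is answered in Proposition \ref{finite}. Finally, we settle the Cohen--Macaulay question for the action studied in \cite{SV}.

\begin{thm}\label{main3}
For $\mathfrak{gl}(n,m)$ the algebra of invariants of $\Phi_\kappa$ is Cohen--Macaulay for every $\kappa$ which is not negative special.
\end{thm}

For generic $\kappa$ this follows from the work of Brookner, Corwin, Etingof and Sam \cite{BCES}, based on rational Cherednik algebras; see also \cite{ER}. Quotients by Weyl groupoids in the presence of infinite orbits were studied by Musson \cite{M1,M2}.

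\section{Groupoids and finite equivalence relations}

We work over $\C$. Varieties and complex spaces are reduced and separated, but may be reducible, and complex spaces are second countable.

A {\it finite equivalence relation} on a complex space $X$ is a closed analytic subset $R\subset X\times X$, with the reduced structure, which is an equivalence relation on points and whose projections $p_1,p_2\colon R\to X$ are finite maps. By the {\it algebraic case} we mean that $X$ is an affine variety, $R$ is Zariski closed and the $p_i$ are finite morphisms. The equivalence classes are called {\it orbits}, and unions of orbits are called {\it saturated}. For saturated $Z$ we put $R_Z=p_1^{-1}(Z)=p_2^{-1}(Z)$. The saturation $p_2p_1^{-1}(Z)$ of a closed subvariety $Z$ is a closed subvariety of the same dimension. We say that {\it the quotient exists} if the topological quotient $X/R$, with the sheaf of invariant holomorphic functions, is a complex space. It is always Hausdorff, because the $p_i$ are proper.

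By a {\it form} $\omega$ on $X$ we mean a closed $(1,1)$-form with local potentials. Thus locally $X$ is embedded in a domain in $\C^N$ and $\omega=i\partial\bar\partial\varphi$ for a real $C^\infty$ function $\varphi$ on this domain, and any two potentials differ locally on $X$ by the real part of a holomorphic function. The form is {\it K\"ahler} if the potentials can be chosen strictly plurisubharmonic. It can be pulled back by any holomorphic map from a manifold, and it is {\it invariant} if $p_1^*\omega=p_2^*\omega$ on the smooth part of $R$.

A {\it formal invariant} at a finite saturated set $O$ is a family $F_x\in\widehat\OO_{X,x}$, $x\in O$, such that
$$
p_1^*F_x=p_2^*F_y\quad\text{in }\widehat\OO_{R,(x,y)}\quad\text{for all }(x,y)\in R_O .
$$
A tangent vector $v\in T_xX$ is {\it null} if $dF_x(v)=0$ for every formal invariant $F$ at the orbit of $x$. A {\it disc} is a non-constant holomorphic map $\gamma$ from a disc $\mathbb D\subset\C$ to $X$, and it is {\it null} if $\gamma'(t)$ is null for all $t$. Invariant holomorphic functions are constant on null discs.

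For our purposes an {\it affine action of a finite groupoid} on $V$ is a finite set $\G$ of affine bijections $g\colon U_g\to g(U_g)$ between affine subspaces, closed under inversion. Every action in the sense of \cite{SV} gives such a set, and every such set comes from a disjoint union of groupoids with two objects. A {\it word} $w$ is a composition of elements of $\G$, taken on its natural domain $U_w$; the empty word is the identity. The orbit of $x$ consists of all points $wx$, and a polynomial is invariant if it is constant on the orbits. Words and orbits make sense for isomorphisms between closed subvarieties of any algebraic variety.

\begin{prop}\label{finite}
Let $\G$ be a finite set of isomorphisms between closed subvarieties of a variety, closed under inversion. If all orbits are finite, then the orbit relation is the union of the graphs of finitely many words, and so is a finite equivalence relation.

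For an affine action, all orbits are finite if and only if no word restricts to an automorphism of infinite order of an affine subspace.
\end{prop}

\begin{proof}
For an irreducible closed subvariety $Z$ let $W_Z$ be the set of restrictions to $Z$ of the words defined on the whole of $Z$. If $W_Z$ is infinite, then the points of $Z$ outside countably many proper closed subsets have infinite orbits. If $W_Z$ is finite, remove from $Z$ those of the finitely many sets $w^{-1}(U_g)$, $w\in W_Z$, $g\in\G$, which differ from $Z$. The orbit of any remaining point $x$ is $W_Zx$. Noetherian induction now gives the first claim. The first of the two observations also shows that a word of infinite order on a subspace produces an infinite orbit.

Conversely, suppose that an affine action has an infinite orbit. Let $Z_1,\dots,Z_s$ be the components of maximal dimension of the Zariski closure of the union of all infinite orbits. By the above, $W_{Z_1}$ is infinite. If $Z_i\subset U_g$, then $g(Z_i)$ is one of the $Z_j$, so the elements of $W_{Z_1}$ are given by paths in a finite graph with vertices $Z_i$. The loops at $Z_1$ therefore give an infinite, finitely generated group of affine automorphisms of the affine span of $Z_1$. It contains an element of infinite order, since by Schur's theorem a finitely generated periodic linear group is finite.
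\end{proof}

The following example shows what can go wrong even when the orbits are finite. Let the groupoid identify three planes through the $z$-axis in $\C^3$ by
\begin{equation}\label{three}
(t,0,z)\sim(0,t,z)\sim(t/2,\,t/2,\,z+t).
\end{equation}
Every orbit has one or three points. Differentiating an invariant $f$ with respect to $t$ at $t=0$ gives
$$
f_x=f_y=\tfrac12(f_x+f_y)+f_z
$$
on the axis. So $f$ is constant on the axis, although each point of the axis is a separate orbit. The same calculation applies to formal invariants, so the axis contains null discs. We show next that there is no other kind of obstruction.

\section{Null discs and invariants}

\begin{thm}\label{null}
Let $R$ be a finite equivalence relation on $X$ without null discs.

{\rm (a)} In the algebraic case $\C[X]$ is a finite module over $\C[X]^R$, and the latter algebra is finitely generated and separates the orbits.

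{\rm (b)} For any complex space $X$ the quotient exists.
\end{thm}

We prove both parts together, by an induction on dimension in the spirit of \cite[Section 4]{K1}. In positive characteristic the nilpotent thickenings which appear in such an induction are removed by the Frobenius map. Here we show that the obstruction to passing through a thickening is a vector field whose integral curves are null.

In case (a) put $S=\C[X]$ and $T=\C[R]$. In case (b) fix a finite saturated set $O$, and let $S$ and $T$ be the rings of germs of holomorphic functions along $O\subset X$ and $R_O\subset R$. In this case ``regular'' means holomorphic, and subvarieties are germs along $O$. They are represented in small saturated neighbourhoods of $O$, which form a basis since the $p_i$ are proper. We use the standard facts on finite maps and normalization \cite{GR}.

In both cases $\sigma_i=p_i^*\colon S\to T$ are finite homomorphisms of Noetherian rings. Put $\delta=\sigma_1-\sigma_2$, so that
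\begin{equation}\label{leibniz}
\delta(fg)=\sigma_1(f)\,\delta g+\sigma_2(g)\,\delta f .
\end{equation}
Every ideal $J\subset T$ defines a subalgebra
$$
A(J)=\{f\in S:\ \delta f\in J\}.
$$

Suppose that $S$ is integral over $B=A(J)$. In case (a) it is then finite over $B$, and $B$ is finitely generated by the Artin--Tate lemma \cite[Prop.~7.8]{AM}. In case (b) let $\mathfrak b\subset B$ be the ideal of functions vanishing on $O$. The ring $S/\mathfrak bS$ is integral over the finite-dimensional algebra $B/\mathfrak b$, so finitely many elements of $\mathfrak b$ define a finite germ $\phi\colon(X,O)\to(\C^s,0)$. For $g\in\C\{z_1,\dots,z_s\}$ the element $\delta(g\circ\phi)$ lies in the ideal generated by the $\delta\phi_i$, so $B$ is a finite algebra over $\C\{z_1,\dots,z_s\}$. Thus in both cases $B$ is the ring of regular functions on some $X_B$ (an affine variety, or a germ along a finite set), and $X\to X_B$ is finite and surjective.

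We will prove the following statement for every saturated closed subvariety $Z\subset X$:

\smallskip
$\mathcal P(Z)$: {\it $S$ is integral over $A(K)$ for every ideal $K\subset T$ whose zero set is contained in $R_Z$.}
\smallskip

It is trivial for empty $Z$. Let $d=\dim Z\geq0$, and assume $\mathcal P(Z')$ whenever $\dim Z'<d$. Let $I\subset S$ and $J\subset T$ be the radical ideals of $Z$ and $R_Z$. By the Nullstellensatz it is enough to treat $K=J^N$, which we do by induction on $N$.

\begin{lemma}\label{base}
The ring $S$ is integral over $A(J)$.
\end{lemma}

\begin{proof}
Since $I\subset A(J)$, we may replace $S$, $T$ by $S/I$, $T/J$; the induction hypothesis is inherited by these rings. So assume that $X=Z$, and let $A=A(0)$ be the algebra of invariants.

Choose a saturated closed subvariety $Z'$ of dimension less than $d$ such that $U=Z\setminus Z'$ is smooth of pure dimension $d$ and $p_1\colon R_U\to U$ is an unramified covering. Let $I'\subset S$ be the ideal of $Z'$. The regular functions on $U$ which are locally bounded on $Z$ are the functions on the normalization of the closure of $U$, so they form a finite $S$-module $\widetilde S$. Restriction embeds $I'$ in $\widetilde S$ with cokernel supported on $Z'$. Hence
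\begin{equation}\label{conductor}
(I')^c\,\widetilde S\subset I'
\end{equation}
for some $c\ge1$. In other words, the elements of $(I')^c\widetilde S$, extended by zero on $Z'$, are regular on $Z$.

For $\tau\in T$ and $x\in U$ let $\mu(\tau)(x)$ be the mean of $\tau(x,y)$ over all $y\sim x$. This defines a map $\mu\colon T\to\widetilde S$, which is $S$-linear with respect to $\sigma_1$. The ideal $K=\sigma_1(I')^cT$ has zero set $R_{Z'}$ and satisfies $\mu(K)\subset(I')^c\widetilde S$. So for $f\in A(K)$ the function $f-\mu(\delta f)$ belongs to $S$. On $Z'$ it equals $f$, which is invariant there, and on $U$ it equals the mean of $f$ over the orbits. Hence it belongs to $A$. By $\mathcal P(Z')$ we conclude that $S/I'$ is integral over $A$.

Now take any $f\in S$ and a monic polynomial $P$ of positive degree over $A$ with $P(f)\in I'$. A suitable power $g$ of $P(f)$ satisfies $\sigma_2(g)\in K$. The size of the orbit is a locally constant function on $U$, bounded by some $r$. Therefore the power sums $\sum_{y\sim x}g(y)^j$, $j\geq1$, lie in $(I')^c\widetilde S$, and so do the elementary symmetric functions $e_j$ of the values $g(y)$, $y\sim x$. By (\ref{conductor}) the $e_j$ extend by zero to elements of $A$. The identity
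$$
g^r-e_1g^{r-1}+\dots+(-1)^re_r=0
$$
holds both on $U$ and on $Z'$. Thus $g$, and hence $f$, is integral over $A$.
\end{proof}

\begin{lemma}\label{step}
If $N\ge1$ and $S$ is integral over $B=A(J^N)$, then $B$ is integral over $B'=A(J^{N+1})$.
\end{lemma}

\begin{proof}
Regard $T$ as a finite $B$-module through $\sigma_1$, and put
$$
M=J^N/J^{N+1},\qquad \mathfrak n=B\cap I .
$$
By (\ref{leibniz}), $\delta$ induces a derivation $D\colon B\to M$ with kernel $B'$. Since $\mathfrak nM=0$, its restriction to $\mathfrak n$ is $B$-linear, and $\mathfrak n^2\subset B'$. We obtain a derivation
$$
\bar D\colon B/\mathfrak n\to\bar M=M/D(\mathfrak n),
$$
and $\bar Db=0$ if and only if $b\in B'+\mathfrak n$. Let $E\subset\bar M$ be the submodule generated by the image of $\bar D$. The reduced ring $B/\mathfrak n$ is the ring of functions on a subvariety $Y\subset X_B$, and the map $\psi\colon Z\to Y$ is finite, surjective and constant on the orbits.

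\smallskip
{\it Step 1: approximation.} For an ideal $\mathfrak a\subset B$ put $\mathfrak A=J+\mathfrak aT$. We claim that for each $k$ there is $l$ such that
\begin{equation}\label{approx}
f\in A(\mathfrak A^l)\ \Longrightarrow\ f-b\in\mathfrak a^kS\ \text{ and }\ Db\in\mathfrak a^kM\ \text{ for some } b\in B.
\end{equation}
Note that $\sigma_2(\mathfrak a)\subset\mathfrak A$, and that $\mathfrak A^j\subset J^{N+1}+\mathfrak a^{j-N}T$ for $j\geq N$. The Artin--Rees lemma for $M\subset T/J^{N+1}$ gives $k'\ge k$ such that the image of $\mathfrak A^{k'}$ meets $M$ inside $\mathfrak a^kM$. By (\ref{leibniz}) the map $\delta\colon S\to T/J^N$ is $B$-linear, with kernel $B$. The Artin--Rees lemma for its image gives $l\ge k'$ such that every $f\in A(\mathfrak A^l)$ can be written as $b+s$ with $b\in B$ and $s\in\mathfrak a^{k'}S$. Then $\delta b=\delta f-\delta s\in\mathfrak A^{k'}$, which proves (\ref{approx}).

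\smallskip
{\it Step 2: $E$ is killed by a non-zero-divisor of $B/\mathfrak n$.} Otherwise $E$ has non-zero localization at a minimal prime of $B/\mathfrak n$. The local ring at this prime is a field, so there is a $B$-linear map $\ell\colon\bar M\to B/\mathfrak n$ which is non-zero on $E$. Then $\xi=\ell\circ\bar D$ is a non-zero vector field on $Y$. Over a dense open smooth part of $Y$ the map $\psi$ is an unramified covering. Take a non-constant local integral curve of $\xi$ in this part and lift it to a disc $\gamma$ in $Z$. We show that $\gamma$ is null, contrary to the assumption.

Let $x=\gamma(t)$, $v=\gamma'(t)$, $y=\psi(x)$, and let $O'$ be the finite saturated set $\psi^{-1}(y)$. In case (b) we first move the base point. The modules $S$, $T/J^N$, $T/J^{N+1}$, $\mathfrak n$, $M$ extend to coherent sheaves on $X_B$, and $\delta$, $D$, $\ell$ extend to maps of sheaves. By coherence the structure sheaf of $X_B$ remains the kernel of $\delta$ modulo $J^N$. The preimage of $Y$ in $X$ is $Z$, because $I^N\subset\mathfrak n$. So the stalks at $y$ are the same objects constructed for $O'$ in place of $O$. Step 1 applies to these stalks, and we work with them until the end of this step.

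By the choice of $\gamma$,
\begin{equation}\label{field}
db_x(v)=\ell(\bar Db)(y)\qquad\text{for all }b\in B.
\end{equation}
Apply Step 1 with $k=2$ to the maximal ideal $\mathfrak a$ of $y$. The zero set of $\mathfrak A$ is the finite set $R_{O'}$. Let $F$ be a formal invariant at the orbit of $x$, extended by zero to $O'$, and let $f\in S$ agree with $F$ to a sufficiently high order at the points of $O'$. Then $\delta f$ vanishes to a high order on $R_{O'}$, so $f\in A(\mathfrak A^l)$. For the element $b$ given by (\ref{approx}) we have $db_x=df_x=dF_x$, while the right-hand side of (\ref{field}) vanishes. Hence $dF_x(v)=0$, as required.

\smallskip
{\it Step 3: integrality.} Choose $h\in B$ which kills $E$ and is a non-zero-divisor modulo $\mathfrak n$. The subvariety $Z'=Z\cap\{h=0\}$ is saturated and has dimension less than $d$. The Artin--Rees lemma gives $k\ge1$ with $E\cap h^k\bar M=0$. Apply Step 1 to $\mathfrak a=hB$ and this $k$. The element $b$ in (\ref{approx}) then satisfies $\bar Db=0$, so every $f\in A(\mathfrak A^l)$ agrees on $Z'$ with an element of $B'$. The zero set of $\mathfrak A$ is $R_{Z'}$. By $\mathcal P(Z')$, the ring of functions on $Z'$ is therefore integral over $B'$.

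Now let $b\in B$ be arbitrary, and choose a monic polynomial $P$ of positive degree over $B'$ such that $P(b)$ vanishes on $Z'$. By the Nullstellensatz on $Y$ we have $P(b)^e\in h^2B+\mathfrak n$ for some $e\geq1$. But $\bar D(h^2B)\subset hE=0$, so $P(b)^e-b'\in\mathfrak n$ for some $b'\in B'$. Then
$$
(P(b)^e-b')^2\in\mathfrak n^2\subset B',
$$
which is an equation of integral dependence for $b$ over $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
The two lemmas prove $\mathcal P(Z)$ for all $Z$. For $Z=X$ we find that $S$ is integral, hence finite, over the algebra of invariants $A=A(0)$. In case (a) this algebra is finitely generated, and we have a finite surjection $q\colon X\to X_A$. In case (b), after shrinking $X$ to a saturated neighbourhood of $O$, we have an invariant finite map $\phi$ to a domain in $\C^s$. The kernel of $\delta\colon\phi_*\OO_X\to(\phi p_1)_*\OO_R$ is a coherent sheaf of algebras, and we let $q\colon X\to X_A$ be the finite surjection onto its analytic spectrum.

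In both cases $\OO_{X_A}$ is the sheaf of invariant functions. Since completion is exact on finite modules, the completed local ring of $X_A$ at a point $y$ is the algebra of formal invariants at $q^{-1}(y)$. The characteristic function of an orbit in $q^{-1}(y)$ is a non-zero idempotent of this local ring, so it equals $1$. Thus the fibres of $q$ are exactly the orbits. As $q$ is a closed map, $X_A$ has the quotient topology.
\end{proof}

\section{Invariant K\"ahler forms}

To exclude null discs we need a supply of formal invariants. We extract them from the part of the Taylor series of a potential which is linear in $\bar z$. This is the classical construction of Bochner's coordinates \cite{Bochner}, whose compatibility with holomorphic isometries goes back to Calabi's work on the diastasis \cite{Calabi}. What has to be shown is that at a general point of a disc it is compatible with all branches of $R$ at once.

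\begin{prop}\label{vanish}
The pull-back of an invariant form $\omega$ to a null disc is zero.
\end{prop}

\begin{proof}
Let $\gamma\colon\mathbb D\to X$ be a null disc. The analytic set $\{(t,y):y\sim\gamma(t)\}$ is finite over $\mathbb D$, and so is an unramified covering outside a discrete subset of $\mathbb D$. It is enough to show that $\gamma^*\omega$ vanishes on a dense set. Passing to smaller discs, we may therefore assume that the orbit of $\gamma(t)$ consists of distinct points $\gamma_1(t),\dots,\gamma_r(t)$, where the $\gamma_i$ are holomorphic and $\gamma_1=\gamma$.

Let $\pi\colon\widetilde R\to R$ be a resolution of singularities. Write each of the analytic sets
$$
\{(t,\rho)\in\mathbb D\times\widetilde R:\ \pi(\rho)=(\gamma_i(t),\gamma_j(t))\},\qquad 1\le i,j\le r,
$$
as a countable union of complex manifolds. By Sard's theorem almost every $t_0\in\mathbb D$ is a regular value of the projections of all these manifolds to $\mathbb D$. Fix such a $t_0$ and put $x_i=\gamma_i(t_0)$, $v_i=\gamma_i'(t_0)$. Then for {\it every} $\rho\in\pi^{-1}(x_i,x_j)$ there is $u\in T_\rho\widetilde R$ with
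\begin{equation}\label{lift}
d\pi(u)=(v_i,v_j).
\end{equation}

Let $\varphi_i$ be a potential of $\omega$ near $x_i$, written in ambient coordinates $z$ centred at $x_i$. Let $c^i_{\alpha k}$ be the coefficient of $z^\alpha\bar z_k$ in its Taylor series, and define $F_i\in\widehat\OO_{X,x_i}$ by
$$
F_i=\sum_{|\alpha|\ge1}\sum_k c^i_{\alpha k}\,z^\alpha\,\overline{(v_i)_k}.
$$
We claim that $(F_1,\dots,F_r)$ is a formal invariant.

Take $\rho\in\pi^{-1}(x_i,x_j)$ and coordinates $w$ on $\widetilde R$ centred at $\rho$, and put $a=p_1\pi$, $b=p_2\pi$. The part of the Taylor series of $\varphi_i\circ a$ which is linear in $\bar w$ and of positive degree in $w$ equals
$$
\sum_{|\alpha|\ge1}\sum_kc^i_{\alpha k}\,a(w)^\alpha\,\overline{(da_\rho(w))_k}.
$$
By (\ref{lift}), substituting $\bar u$ for $\bar w$ turns this into $a^*F_i$. The same operation applied to $\varphi_j\circ b$ gives $b^*F_j$. Now $a^*\omega=b^*\omega$ on a dense open subset of $\widetilde R$, hence everywhere. So $\varphi_i\circ a-\varphi_j\circ b$ is pluriharmonic, and its Taylor series has no mixed terms. Therefore $G=p_1^*F_i-p_2^*F_j$ pulls back to zero in $\widehat\OO_{\widetilde R,\rho}$ for every $\rho$ over the point $s=(x_i,x_j)$.

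Since $R$ is reduced, $\OO_R$ embeds in the coherent sheaf $\pi_*\OO_{\widetilde R}$. By Grauert's comparison theorem \cite[Ch.~III]{BS},
$$
\widehat\OO_{R,s}\ \subset\ (\pi_*\OO_{\widetilde R})^{\wedge}_s=\varprojlim_k H^0\big(\pi^{-1}(s),\,\OO_{\widetilde R}/\mathfrak m_s^k\OO_{\widetilde R}\big).
$$
A section of a coherent sheaf which vanishes in all completed stalks is zero. Hence $G=0$, which proves the claim.

As $v_1$ is null, we obtain
$$
0=dF_1(v_1)=\sum_{k,l}\frac{\partial^2\varphi_1}{\partial z_l\partial\bar z_k}(0)\,(v_1)_l\overline{(v_1)_k},
$$
so $\gamma^*\omega$ vanishes at $t_0$.
\end{proof}

\begin{thm}\label{criterion}
For a finite equivalence relation $R$ on a complex space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] the quotient exists;
\item[(ii)] every orbit has a saturated open neighbourhood carrying an invariant form whose pull-back to each disc in it is not identically zero;
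\item[(iii)] there are no null discs.
\end{enumerate}
In the algebraic case they are also equivalent to each of the following:
\begin{enumerate}
\item[(iv)] $\C[X]$ is a finite module over $\C[X]^R$;
\item[(v)] $\C[X]^R$ separates the orbits.
\end{enumerate}
\end{thm}

\begin{proof}
If $(f_1,\dots,f_N)$ is a local embedding of $X/R$, then $\sum|f_k|^2$ is the potential of a form as in (ii). Proposition \ref{vanish} shows that (ii) implies (iii). By Theorem \ref{null}, (iii) implies (i), (iv) and (v). Each of (iv) and (v) implies (iii), because invariants are constant on null discs.
\end{proof}

A K\"ahler form satisfies (ii), so Theorem \ref{main1} follows from Theorems \ref{criterion} and \ref{null}. Here is its projective counterpart.

\begin{corollary}\label{kodaira}
Let $R$ be a finite equivalence relation on a projective variety $X$, and let $L$ be an ample line bundle with a Hermitian metric whose curvature is a K\"ahler form. Suppose given a unitary holomorphic isomorphism $p_1^*L\to p_2^*L$ such that the resulting maps $L_x\to L_y$, $x\sim y$, are closed under composition. Then the graded algebra of invariant sections of the powers of $L$ is finitely generated, and it defines a finite morphism of $X$ onto a projective variety whose fibres are the orbits.
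\end{corollary}

\begin{proof}
Let $C$ be the spectrum of $\C\oplus\bigoplus_{k>0}H^0(X,L^k)$. Outside the vertex it is the space of non-zero vectors of $L^{-1}$. The analogous cone for the ample bundle $p_1^*L$ on $R$ has two finite maps to $C$, and its image in $C\times C$ is a finite equivalence relation. Outside the vertex the squared norm is an invariant strictly plurisubharmonic function. Every disc contains a smaller one avoiding the vertex, so there are no null discs by Proposition \ref{vanish}. It remains to apply Theorem \ref{null} to $C$ and to pass to the $\C^*$-orbits.
\end{proof}

To see that the hypotheses of Theorem \ref{main1} are sharp, we modify Holmann's example, in the form given in \cite[Section 2]{K1}. Let $(x(t),y(t))$ be the normalization of a plane branch in a small neighbourhood $\Omega$ of $0\in\C^2$, and let $c$ be a gap of its semigroup. Let $X$ consist of two copies of $\Omega\times\C$, and identify the point $(x(t),y(t),z)$ of the first copy with the point $(x(t),y(t),z+t^c)$ of the second. A local invariant $(f,g)$ satisfies
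$$
(f-g)(x(t),y(t),z)=t^cg_z(0,0,z)+O(t^{c+1}).
$$
Since $c$ is a gap, $g$ is constant along the $z$-axis, and there is no quotient. Give the second copy the flat metric.

{\bf Hermitian metrics are not enough.} Take $(x,y)=(t^4,t^5+t^7)$ and $c=11$. The form $\eta=\frac{11}{8}(4x\,dy-5y\,dx)$ pulls back to $d(t^{11})$. So the identification is isometric for the metric $|dx|^2+|dy|^2+|dz+\eta|^2$ on the first copy.

{\bf Finite smoothness is not enough.} Take $(x,y)=(t^a,t^{a+1})$ with $a\ge5$, and $c=a^2-a-1$. The function
$$
h=\frac{y^{a-1}\bar x+x^a\bar y}{|x|^2+|y|^2}
$$
is of class $C^{a-3}$, has zero $2$-jet at the origin, and equals $t^c$ on the branch. So $|x|^2+|y|^2+|z+h|^2$ on the first copy and $|x|^2+|y|^2+|z|^2$ on the second form an invariant $C^{a-3}$ function, which is strictly plurisubharmonic near the two axes.

\section{Separation for affine actions}

We return to an affine action of a finite groupoid $\G$ on $V$. Let $G_0$ be the group generated by the elements of $\G$ defined on the whole of $V$. If all orbits are finite then $G_0$ is finite, by the proof of Proposition \ref{finite}.

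\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the invariants separate the orbits. Then every orbit is a countable algebraic set, so it is finite. Let $v\neq0$ be an invariant vector on an orbit $O$. By (\ref{vectors}), whenever $y\in O\cap U_g$ we have
$$
y+tv_y\in U_g,\qquad g(y+tv_y)=gy+tv_{gy},\qquad t\in\C.
$$
Hence for any invariant $f$ and any $t$ the differentials $\lambda_y=df_{y+tv_y}$ form an invariant covector on $O$. Some invariant $f$ is non-constant on the line $y+\C v_y$, and then $\lambda(v)\neq0$ for a suitable $t$. So $O$ is split.

Conversely, suppose that all orbits are finite and split. By Proposition \ref{finite} the orbit relation $R$ is a finite union of graphs of words. Let $\gamma$ be a disc. For every word $w$ the condition $\gamma(t)\in U_w$ holds either identically or on a discrete set. The same is true of the condition $w\gamma(t)=w'\gamma(t)$ for two words defined on the whole disc. Choose $t_0$ outside these countably many discrete sets and with $\gamma'(t_0)\ne0$, and put $x=\gamma(t_0)$. Then
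$$
v_{wx}=\vec w\,\gamma'(t_0)
$$
is a well defined non-zero invariant vector on the orbit of $x$. Take an invariant covector $\lambda$ with $\lambda(v)\neq0$ and put $F_y(z)=\lambda_y(z-y)$ for $y$ in this orbit. By (\ref{vectors}) and induction on the length of $w$, we have $F_{wy}(wz)=F_y(z)$ whenever $y,z\in U_w$. The germ of $R$ at $(y,y')$ is a finite union of graphs of words taking $y$ to $y'$, so $F$ is a formal invariant. Since $dF_x(\gamma'(t_0))\neq0$, the disc is not null. By Theorem \ref{null} the invariants are finitely generated and separate the orbits.

Finally, suppose that $G_0$ is finite and $A=\C[V]^\G$ is finitely generated. Choose a non-zero $G_0$-invariant polynomial $\Delta$ vanishing on all subspaces $U_g\neq V$. Then $\Delta\,\C[V]^{G_0}$ is an ideal of the Noetherian ring $A$. Hence $\C[V]^{G_0}$, and with it $\C[V]$, is a finite $A$-module. So all orbits are finite, and they are separated by Proposition \ref{finite} and Theorem \ref{criterion}.
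\end{proof}

Call an action {\it isometric} if all maps $\vec g$ preserve one positive definite Hermitian form on $\vec V$.

\begin{corollary}\label{conj}
Suppose that all orbits are finite. If the action is isometric, or if $\dim V\le2$, then the invariants are finitely generated and separate the orbits. For the action {\rm(\ref{three})} on $\C^3$ both conclusions fail.
\end{corollary}

\begin{proof}
If $\dim V\le2$, choose any $G_0$-invariant Hermitian form. In both cases, for an invariant vector $v\ne0$ put $\lambda_y=\langle\,\cdot\,,v_y\rangle/\langle v_y,v_y\rangle$, so that $\lambda_y(v_y)=1$. Condition (\ref{vectors}) holds for $\lambda$ whenever $g$ is an isometry, and also whenever $\vec U_g=\C v_y$. This covers all $g$ with $y\in U_g$, so the orbits are split. We have seen that the invariants of (\ref{three}) do not separate the orbits, so by Theorem \ref{main2} they are not finitely generated either.
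\end{proof}

\section{The super Weyl groupoid}

For any basic classical Lie superalgebra, the action $\Phi_\kappa$ of \cite{SV} consists of restrictions to subspaces of compositions of translations with elements of the finite Weyl group $W_0$ of the even part. It is therefore isometric for any $W_0$-invariant Hermitian form, which need not be related to the deformed bilinear form. So for these actions {\it finite generation, separation and finiteness of the orbits are equivalent}. In particular, for $\mathfrak{gl}(n,m)$ the invariants separate the orbits at the positive special values of $\kappa$, as conjectured in \cite{SV}.

The same applies to the multiplicative and elliptic versions, where $V$ is replaced by an algebraic torus or by a power of an elliptic curve, since these carry flat K\"ahler forms invariant under $W_0$ and translations. If the orbits are finite, then by Proposition \ref{finite} and Theorem \ref{main1} the quotient exists. For the torus the invariant Laurent polynomials are finitely generated and separate the orbits.

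Now consider $\mathfrak{gl}(n,m)$. In the coordinates of \cite[Section 3]{SV} the algebra $A$ of invariants of $\Phi_\kappa$ consists of the polynomials $f(x_1,\dots,x_n;y_1,\dots,y_m)$ which are symmetric in each group of variables and are annihilated by
$$
\nabla_tf=f(x,t+1;\,y,t-\kappa)-f(x,t;\,y,t).
$$
Here the last variable of each group is specialized, and $x,y$ denote the remaining ones.

We extend $\nabla$ to a complex. For $0\le k\le\min(n,m)$ let $P_k$ be the space of polynomials which are symmetric in $x_1,\dots,x_{n-k}$, symmetric in $y_1,\dots,y_{m-k}$ and antisymmetric in $k$ further variables $t_i$. For larger $k$ put $P_k=0$. Define $d\colon P_k\to P_{k+1}$ by
$$
(df)(t_0,\dots,t_k)=\sum_{i=0}^k(-1)^i\,\nabla_{t_i}f(t_0,\dots,\widehat{t_i},\dots,t_k).
$$
By the symmetry in $x$ and in $y$ we have $\nabla_t\nabla_{t'}=\nabla_{t'}\nabla_t$, so $d^2=0$.

\begin{lemma}\label{exact}
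For every $\kappa$ the sequence $0\to A\to P_0\to P_1\to P_2\to\cdots$ is exact.
\end{lemma}

\begin{proof}
Give a polynomial of degree $e$ in $P_k$ the weight $e+k$. Then $d$ does not increase the weight, and its weight preserving part $d_0$ is obtained by replacing $\nabla_t$ with $\partial_x-\kappa\partial_y$, taken in the last variables and evaluated at $x=y=t$. By induction on the weight it suffices to prove that $d_0$ is exact at $P_k$ for $k>0$.

We pass to the graded dual, as in the functional models of Feigin and Stoyanovsky \cite{FS}. Introduce commuting variables $a_i,b_j$ ($i,j\ge0$) and anticommuting variables $\theta_l$ ($l\ge1$). Identify the monomial $a_{i_1}\cdots b_{j_1}\cdots\theta_{l_1}\cdots$ with the functional which takes the coefficient of $x_1^{i_1}\cdots y_1^{j_1}\cdots t_1^{l_1-1}\cdots$. The dual of $(P_\bullet,d_0)$ is then a direct summand of the Koszul complex with differential
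$$
\theta_l\mapsto r_l=\sum_{i+j=l}(i-\kappa j)\,a_ib_j ,
$$
namely its part of bidegree $(n,m)$, where $a_i$, $b_j$, $\theta_l$ have bidegrees $(1,0)$, $(0,1)$, $(1,1)$. In weights at most $L$ only indices up to $L$ occur. It is thus enough to show that $r_1,\dots,r_L$ is a regular sequence in $\C[a_0,\dots,a_L,b_0,\dots,b_L]$, that is, that its zero set has codimension at least $L$.

Stratify $\C^{2L+2}$ by the indices $\alpha,\beta$ of the first non-zero $a_i$ and $b_j$, with the value $L+1$ if there is none. The stratum has codimension $\alpha+\beta$, so we may assume that $\alpha+\beta<L$. It meets the zero set only if $\alpha=\kappa\beta$: this is trivial for $\alpha=\beta=0$, and otherwise follows from $r_{\alpha+\beta}=(\alpha-\kappa\beta)a_\alpha b_\beta$. In that case, for $1\le s\le L-\alpha-\beta$,
$$
r_{\alpha+\beta+s}=s\,a_{\alpha+s}b_\beta+(\text{terms containing }a_i\text{ with }i<\alpha+s)
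$$
on the stratum. These equations determine $a_{\alpha+1},\dots,a_{L-\beta}$ in terms of the other variables, and the total codimension is $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $f\in A$ act on $P_k$ as multiplication by $f(x,t_1,\dots,t_k;\,y,t_1,\dots,t_k)$. The invariance of $f$ shows that $d$ is $A$-linear. If $\kappa$ is not negative special, all orbits are finite \cite[Thm.~1.1]{SV}, so $\C[V]$ is finite over $A$ by Corollary \ref{conj} and Theorem \ref{criterion}. Hence $\dim A=n+m$, and the polynomial ring in the $n+m-k$ variables $x,y,t$, being a quotient of $\C[V]$, is finite over $A$. The $A$-module $P_k$ is a direct summand of this ring. So for every maximal ideal $\mathfrak m\subset A$ the local cohomology $H^i_{\mathfrak m}(P_k)$ vanishes for $i<n+m-k$. Splitting the resolution of Lemma \ref{exact} into short exact sequences, we get $H^i_{\mathfrak m}(A)=0$ for $i<n+m$.
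\end{proof}

\section{Concluding remarks}

A finite group always preserves a Hermitian form. A finite groupoid need not, and our results show that when it does, and its orbits are finite, the classical theorems on finite generation and separation remain valid.

The Cohen--Macaulay property is more delicate, and fails even for isometric actions. Identify two points of $\C^2$, and let $B$ be any separating algebra of invariants over which $\C[x,y]$ is finite, for instance the algebra of all invariants. At the image of these two points the completion of $B$ has two branches meeting only at the closed point. By Hartshorne's connectedness theorem \cite{H}, $B$ is not Cohen--Macaulay. So the Cohen--Macaulay question of \cite{SV} has a negative answer in general, and the reason for Theorem \ref{main3} lies in the resolution of Lemma \ref{exact}.

\smallskip
{\bf Question.} {\it Which isometric actions, generated by reflections and by maps between hyperplanes, admit such a resolution, with $k$-th term Cohen--Macaulay of codimension $k$?}
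\smallskip

Finally, we have not estimated the degrees of the generators. It would be interesting to find an analogue of Noether's bound for actions with finite split orbits.

\end{document}
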